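# A short proof, and a correction, of the metastability theorem for the Blume–Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Landim and Lemire states that the Blume–Capel dynamics on a fixed $L\times L$ torus, suitably speeded up, converges at low temperature to the Markov chain $-1\to0\to+1$ with unit rates. We give a short, self-contained derivation of the limit for every $L$ allowed by their hypotheses. For even $L$ it is exactly the stated chain. For odd $L$ the statement is false and needs a correction: the limit also jumps from $-1$ directly to $+1$, at a positive rate that is exponentially small in $L$.

## 1. Introduction

### The model

Fix $0<h<1$ and an integer $L>\lfloor 2/h\rfloor+3$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, and for $\sigma\in\{-1,0,1\}^\Lambda$ put
$$H(\sigma)=\sum_{\{x,y\}:\,x\sim y}(\sigma(x)-\sigma(y))^2-h\sum_x\sigma(x).$$
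A *move* replaces one spin by either of the other two values. In particular, direct flips $-1\leftrightarrow+1$ are allowed, as in [LL]. The *cost* of a move is the change $\Delta H$ in energy. The chain $\sigma_t$ performs each move at rate $e^{-\beta[\Delta H]_+}$, and is reversible for the Gibbs measure $\mu_\beta\propto e^{-\beta H}$.

Write $\mathbf a$ for the configuration constantly equal to $a$, let $\mathcal M=\{\mathbf{-1},\mathbf 0,\mathbf{+1}\}$, and let $\tau_\xi$ be the hitting time of $\xi$. The time scale is
$$\theta_\beta=\mu_\beta(\mathbf{-1})/\mathrm{cap}(\mathbf{-1},\{\mathbf 0,\mathbf{+1}\}).$$
That is, $1/\theta_\beta$ is the jump rate at $\mathbf{-1}$ times the probability of hitting $\{\mathbf 0,\mathbf{+1}\}$ before returning to $\mathbf{-1}$.

Let $\Phi(\cdot,\cdot)$ be the minimum, over connecting paths of moves, of the largest energy on the path. For each $a$, fix a set $\mathcal V_a\ni\mathbf a$ whose elements $\sigma$ satisfy
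$$\Phi(\mathbf a,\sigma)-H(\mathbf a)<\Phi(\mathbf{-1},\{\mathbf 0,\mathbf{+1}\})-H(\mathbf{-1}).$$
Put $X_\beta(t)=a$ if $\sigma_{t\theta_\beta}\in\mathcal V_a$, and $X_\beta(t)=\lfloor\beta\rfloor$ if $\sigma_{t\theta_\beta}$ lies in none of these sets.

We use Landim's characterization of convergence in the *soft topology* [La]. For a path $x$ with labels in $\{-1,0,1,2,\dots\}$, let $\mathfrak R_mx(t)$ be the most recently visited of the first $m$ labels, or $-1$ if none has been visited. Then $X_\beta\to X$ in law in the soft topology on a bounded time interval if and only if $\mathfrak R_mX_\beta\to\mathfrak R_mX$ in law in the Skorokhod topology for every $m$.

### Previous results

Metastability in this model was first studied by Cirillo and Olivieri [CO]. Cirillo and Nardi [CN] analysed the energy landscape of the present case, that of zero chemical potential.

The main theorem of Landim and Lemire [LL, Theorem 2.5] asserts that $X_\beta$ converges softly to the chain whose only nonzero rates are $r(-1,0)=r(0,1)=1$. They also find the sharp asymptotics of $\theta_\beta$. Their argument combines isoperimetry at fixed area, a series of capacity estimates, and the trace process method of Beltrán and Landim [BL].

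Cirillo, Nardi and Spitoni [CNS] gave another derivation of the mean transition time. Landim, Lemire and Mourragui [LLM] treated tori that grow with $\beta$, again through capacities and traces.

### What is new

Put
$$\ell=\lceil 2/h\rceil,\qquad \Gamma=4\ell-h(\ell^2-\ell+1).$$
Note that $3\le\ell\le L-3$ and $(\ell-1)h<2\le\ell h$.

**Theorem.** *There is a number $p_L$, depending only on $L$, with*
$$p_L=0\ \text{ for even }L,\qquad 0<p_L\le 2^{-(L+1)/2}\ \text{ for odd }L,$$
*such that the following hold as $\beta\to\infty$.*

1. *If $\sigma_0\in\mathcal V_a$, then $X_\beta$ converges in the soft topology to the Markov chain $X$ on $\{-1,0,1\}$, started at $a$, with rates*
$$r(-1,0)=1-p_L,\qquad r(-1,1)=p_L,\qquad r(0,1)=1,$$
*and all other rates zero. The fraction of $[0,t\theta_\beta]$ spent outside $\mathcal M$ tends to $0$ in probability.*
2. *$\mathbb P_{\mathbf{-1}}(\tau_{\mathbf{+1}}<\tau_{\mathbf 0})\to p_L$.*
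3. *$\theta_\beta\sim e^{\beta\Gamma}/\kappa$ for a constant $\kappa>0$. If $2/h$ is not an integer, then $\kappa=\frac43(2\ell-1)L^2$.*

*If direct flips are forbidden, the same holds for every $L$ with $p_L$ replaced by $0$.*

For even $L$, part 1 is the theorem of [LL] under its original hypotheses, including integer $2/h$. **For odd $L$, that theorem and Proposition 2.1 of [LL] are false as stated**, and parts 1 and 2 replace them. I have not found this correction in the literature. It concerns fixed $L$ only.

Here is the reason for it. Just before a droplet of zeros fills the torus, two rows of minuses remain. Suppose one zero appears in them. For $L=7$, the two rows can then evolve as follows, all other spins being $0$:

```
- 0 - - - - -      - 0 0 0 0 0 0      + 0 0 0 0 0 0      + + + + + + +
- - - - - - -  ->  0 0 - 0 - 0 -  ->  0 0 + 0 + 0 +  ->  + + + + + + +
```

Each arrow is a sequence of moves that lower the energy, so this route has probability bounded away from $0$ as $\beta\to\infty$. The band of pluses then grows to $\mathbf{+1}$. The route is missed in [LL, Section 4, Assertion 8], in the case of a band of width $L-2$.

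The proof below needs no trace processes, no comparison of capacities, no analysis of shrinking subcritical droplets, and no bound on the depth of all local minima. One exit lemma handles both nucleation and growth. We apply it to sets defined by counting occupied rows and columns, which reduces the isoperimetry to a one-line inequality.

Several ideas are classical. Growth through rectangles goes back to Neves and Schonmann [NS], and counting gates to obtain the prefactor to Bovier and Manzo [BM]. Lemma 1 is a variant of standard facts on exit from a cycle [OV, BH], and is proved here in full. The forest argument in Lemma 5 is familiar from bootstrap percolation; see [DNR, Section 3].

Throughout, "whp" means with probability tending to $1$. We write $Z=o_P(s)$ if $Z/s\to0$ in probability, and $Z=O_P(s)$ if $Z/s$ is tight.

## 2. Two facts about Metropolis chains

Put $w=e^{-\beta H}$. The *height* of a move $e=(\xi,\eta)$ is $H(e)=\max\{H(\xi),H(\eta)\}$. The rate of the move is $e^{-\beta H(e)}/w(\xi)$.

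Given a configuration $o$ and $\gamma>0$, the *core* $K(o,\gamma)$ is the set of configurations joined to $o$ by a path with all energies below $H(o)+\gamma$. A *well* with bottom $o$ and depth $\gamma$ is a set $C\ni o$ such that:

- $H>H(o)$ on $C\setminus\{o\}$;
- every move leaving $C$ has height at least $H(o)+\gamma$;
- some of these moves, called *gates*, have height exactly $H(o)+\gamma$, and every gate starts in the core.

By the second condition, a well contains its core.

**Lemma 1.** *Let $K=K(o,\gamma)$.*

*(a) Suppose $H\ge H(o)$ on $K$, and let $\xi,\eta\in K$. From $\xi$, the chain whp hits $\eta$ before leaving $K$, in time $o_P(e^{\beta\gamma})$.*

*(b) Let $C$ be a well with bottom $o$, depth $\gamma$ and $N$ gates. From $o$, the chain first leaves $C$ through each gate with probability tending to $1/N$. Before leaving, it spends expected time $(1+o(1))e^{\beta\gamma}/N$ at $o$, and expected time $o(e^{\beta\gamma})$ elsewhere.*

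*Proof.* Normalize $H(o)=0$.

(a) Let $\delta=e^{-\beta\gamma}$ and $u(\xi)=\mathbb E_\xi[e^{-\delta\tau_\eta};\ \tau_\eta<\tau_{K^c}]$. By the Dirichlet principle for the chain killed at rate $\delta$, the function $u$ minimizes
$$Q(f)=\sum_{e=\{\xi,\xi'\}}e^{-\beta H(e)}(f(\xi)-f(\xi'))^2+\delta\sum_\xi w(\xi)f(\xi)^2$$
among functions equal to $1$ at $\eta$ and to $0$ off $K$. Hence $Q(u)\le Q(1_K)=O(e^{-\beta\gamma})$. Moves within $K$ have height below $\gamma$, so the increments of $u$ along them tend to $0$. Since $K$ is connected, $u\to1$ on $K$. This proves (a).

(b) Let $G(\xi,\eta)$ be the expected time spent at $\eta$ before leaving $C$, starting from $\xi$. By reversibility and the strong Markov property,
$$G(o,\xi)=w(\xi)G(\xi,o)=w(\xi)v(\xi)G(o,o),\qquad v(\xi)=\mathbb P_\xi(\tau_o<\tau_{C^c}).$$
The probability of leaving by the move $e=(\xi,\eta)$ is $G(o,\xi)$ times the rate of $e$, namely
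$$G(o,o)\,v(\xi)\,e^{-\beta H(e)}.$$
These probabilities sum to $1$. Also $v\le1$, and $v\to1$ on $K$ by (a). Therefore $G(o,o)\sim e^{\beta\gamma}/N$, and each gate has limiting probability $1/N$. Finally, $w(\xi)\to0$ for $\xi\in C\setminus\{o\}$. ∎

**The greedy chain.** As $\beta\to\infty$, the jump probabilities converge to those of the *greedy chain*, which picks uniformly among the moves minimizing $[\Delta H]_+$. Suppose that the greedy chain almost surely reaches a given set, using only moves of cost at most $h$. Then the path of the true chain up to that set converges in law to the greedy path, and takes time $O_P(e^{\beta h})$. Indeed, the number of steps is tight, and each holding time along a greedy path has mean at most $e^{\beta h}$.

## 3. The wells

If the four neighbours of a site have spin sum $S$, the costs at that site are
$$-\to0:\ -4-2S-h,\qquad 0\to+:\ 4-2S-h,\qquad -\to+:\ -4S-2h.\tag{1}$$
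Reverse moves have opposite costs. A move is *downhill* if its cost is negative. Since $0<h<1$, no cost is zero and the least positive cost is $h$. Cost $h$ occurs only for $+\to0$ with $S=2$, and for $0\to-$ with $S=-2$.

Fix $a\in\{-1,0\}$, and identify a set $A\subset\Lambda$ with the configuration $a+1_A$. Its energy relative to $\mathbf a$ is
$$E(A)=|\partial A|-h|A|,$$
where $\partial A$ is the set of bonds leaving $A$. This does not depend on $a$.

Suppose $A$ meets $r<L$ rows and $c<L$ columns. None of these lines is contained in $A$, so each contains at least two bonds of $\partial A$. Thus
$$|\partial A|\ge2(r+c),\qquad E(A)\ge F(r,c):=2(r+c)-hrc.\tag{2}$$
The first inequality is an equality only if $A$ meets each of these lines in an arc. Note that $\Gamma=F(\ell-1,\ell)+2-h>2-h$.

We use the following terms.

- A *box* is a product of two arcs with lengths in $\{2,\dots,L-2\}\cup\{L\}$. It is a *band* if exactly one length is $L$.
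- A box is *large* if it is a band, or if both lengths lie in $[\ell,L-2]$. It is *critical* if its lengths are $\ell-1$ and $\ell$.
- A *bud* on a box $R$ is a set $R\cup\{x\}$, where $x\notin R$ is adjacent to $R$.
- A *critical droplet* is a bud on a critical box with $x$ on a side of length $\ell$. There are $2L^2\cdot2\ell=4\ell L^2$ critical droplets.

**The reference path.** Start from one site and grow through the rectangles $1\times2,\ 2\times2,\ 2\times3,\dots,L\times L$, filling each new line site by site. The first site of a line costs $2-h$ and every later site costs $-h$. These costs can only decrease when the rectangle wraps around the torus.

A line of length $k$ therefore costs $2-kh$, or less after wrapping. This is positive up to the completion of the critical box, and nonpositive afterwards. Hence every critical box lies in $K(\mathbf a,\Gamma)$, and the whole path has $E\le\Gamma$.

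For any configuration $\sigma$, let $r(\sigma)$ and $c(\sigma)$ count the rows and columns that meet $A_\sigma=\{x:\sigma(x)\ne a\}$.

**Lemma 2.** *The set*
$$C_a=\{\sigma:\ \min(r,c)\le\ell-1,\ \ \max(r,c)\le\ell+1\}$$
*is a well with bottom $\mathbf a$ and depth $\Gamma$. Its gates are the $4\ell L^2$ moves from a critical box to a critical droplet.*

*Proof.* For $1\le r,c\le\ell+2$ we have $F(r,c)>0$, because $2/r+2/c\ge4/(\ell+2)>2/\ell$ and, more precisely, as follows. The function $F(r,c)/(rc)=2/r+2/c-h$ is decreasing in both variables, so it is enough to check the largest shapes that occur. We need this only for configurations in $C_a$ or one move away from it, and we use the following form:
$$E(B)>0\quad\text{for every nonempty }B\subset A_\sigma\cup\{x\},\quad \sigma\in C_a,\ x\in\Lambda.\tag{3}$$
Only (3) is used below, and here is its direct proof. Say $r(\sigma)\le\ell-1$. The set $B$ meets $r'\ge1$ rows and $c'$ columns, with $r',c'\le\ell+2<L$, and $|B|\le(\ell-1)c'+1$. By (2),
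$$E(B)\ge(2r'-h)+c'\,(2-(\ell-1)h)>0.$$

Let $\eta$ be in $C_a$ or one move away from it. We claim that
$$H(\eta)-H(\mathbf a)\ge E(A_\eta),\quad\text{with equality only if }\eta=a+1_{A_\eta}.\tag{4}$$
For $a=0$, the left side is at least $E(A_\eta)+2h|\{\eta=-1\}|$. For $a=-1$, the inequality $n^2\ge|n|$ for integers shows that it is at least $E(A_\eta)+E(\{\eta=+1\})$, and (3) applies. This proves (4). Together, (3) and (4) give $H>H(\mathbf a)$ on $C_a\setminus\{\mathbf a\}$.

Now let $(\sigma,\eta)$ leave $C_a$, and assume by symmetry that $r=r(\sigma)\le c=c(\sigma)$. The move adds one site to $A_\sigma$ and increases $r+c$ by some $k\in\{1,2\}$. By (2) and (4),
$$H(\eta)-H(\mathbf a)\ge F(r,c)+2k-h.$$
There are three ways to leave.

- $c=\ell+1$. Then $F(r,\ell+1)\ge F(\ell-1,\ell+1)>F(\ell-1,\ell)$, so the bound exceeds $\Gamma$.
- $r=c=\ell-1$ and $k=2$. Then $F(\ell-1,\ell-1)+2>F(\ell-1,\ell)$, so again the bound exceeds $\Gamma$.
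- $(r,c)=(\ell-1,\ell)$, and the new site lies in a new row. Then the bound is at least $\Gamma$. For the energy to equal $\Gamma$ we need $k=1$, $|A_\sigma|=rc$ and $\eta=a+1_{A_\eta}$, and $A_\eta$ must meet its rows and columns in arcs. So $\sigma$ is a critical box and $\eta$ is a critical droplet.

Conversely, every such move is a gate, and it starts in the core by the reference path. ∎

**Lemma 3.** *Every large box $R$ is the bottom of a well of depth $2-h$ that is disjoint from $\mathcal M$. The gates do not depend on $a$. They include all moves from $R$ to a bud on $R$. Other gates occur only if $\ell h=2$ and $R$ is not a band, and each of them ends at a critical droplet or at a bud on a large box.*

*Proof.* First consider moves that use only the values $a$ and $a+1$.

If $R$ is a band, take the well $\{R\}$. Removing a site costs at least $2+h$. Adding a site costs $2-h$ if it creates a bud, and $4-h$ otherwise.

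If $R$ is not a band, take the family of sets $A\subset R$ having at least two sites in every row and every column of $R$. By (2), any $A\subset R$ that meets all these lines satisfies
$$E(A)\ge E(R)+h|R\setminus A|.\tag{5}$$
So $R$ is the unique minimum. There are two ways to leave.

*Adding a site outside $R$.* A new row or column is met. By (2), the new energy is at least $E(R)+2-h+h|R\setminus A|$. The gates of this kind are exactly the moves from $R$ to a bud.

*Removing a site, so that some line retains only one.* By (5), the new set $A'$ satisfies
$$E(A')\ge E(R)+(\ell-1)h\ge E(R)+2-h.$$
For a gate we need $\ell h=2$ and $|\partial A'|=|\partial R|$, and $R\setminus A'$ must consist of $\ell-1$ sites of one line of length $\ell$. The perimeter condition forces this line to be a side of $R$. So $A'$ is a critical droplet or a bud on a large box. Before the removal, the two sites on that side were adjacent, since otherwise the energy was $E(A')+2-h$, too high for a gate. Thus the gate starts at energy $E(A')-h$, and refilling the side leads downhill to $R$. Hence it starts in the core.

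Finally, suppose a move from a set $A$ in either well creates the third spin value at $x$. By (1), resetting that spin to $0$ lowers the energy by at least $4-h$. The result is $A\cup\{x\}$ or $A\setminus\{x\}$, whose energy is at least $E(R)$ by the bounds above. So the move has relative height at least $E(R)+4-h$, and is not a gate. ∎

## 4. What becomes of a bud

Let $R\cup\{x\}$ be a bud, let $R^x$ be the smallest box containing it, and put $D=R^x\setminus R$. Then $D$ is a single line, unless $R$ has length $L-2$ in the direction of growth. In that case $D$ is a *ladder*: two adjacent lines joined by rungs. In both cases:

- each site of $D$ has exactly one neighbour in $R$;
- each site of $R$ has at least two neighbours in $R$, and at most one in $D$;
- each site outside $R^x$ has at most one neighbour in $R^x$.

Let $d\ge1$ be the number of neighbours of $x$ in $D$.

**Lemma 4.** *From the bud, the first greedy move returns to $R$ with probability $1/(1+d)$. Otherwise the greedy chain almost surely reaches $R^x$, with one exception: if $a=-1$ and $R^x=\Lambda$, it may instead reach the configuration $D^+$, equal to $+1$ on $D$ and $0$ elsewhere. Until then it avoids $\mathcal M$, and all its moves cost at most $h$.*

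*Proof.* By (1), the downhill moves from the bud are to remove $x$, or to add one of its $d$ neighbours in $D$. Suppose a neighbour is added.

If $a=0$, creating a minus is never downhill, since $S\ge0$. The downhill moves add a site of $D$ next to one already added, and they continue until $R^x$ is filled.

Let $a=-1$. The following property now holds:

> (∗) The spins are $0$ on $R$ and $-$ outside $R^x$. No plus is adjacent to a minus. Every non-minus site of $D$ has a non-minus neighbour in $D$.

Under (∗), zeros have $S\ge-2$ and pluses have $S\ge0$, so no downhill move creates a minus. Sites of $R$ have $S\le1$, and sites outside $R^x$ have $S\le-3$, so they have no downhill moves. By (1), the downhill moves are exactly the following ones in $D$:

- **(M1)** $-\to0$ at a site with a non-minus neighbour in $D$;
- **(M2)** $-\to+$ at a *hole*, meaning a minus whose four neighbours are zeros;
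- **(M3)** $0\to+$ at a site with at least two plus neighbours and no minus neighbour;
- **(M4)** $+\to0$ at a site with at most one plus neighbour.

All of them preserve (∗). Stop the chain when $D$ is all zero or all plus. By (∗), the latter requires $R^x=\Lambda$.

Suppose the chain has not stopped and has no downhill move. By (M1), $D$ contains no minus, so it contains both zeros and pluses. It is a ladder, since every site of a single line would touch a minus outside $R^x$. By (M4), every plus has at least two plus neighbours.

There are two adjacent pluses with exactly two plus neighbours each. If no rung is all plus, any adjacent pair of pluses will do. Otherwise take an all-plus rung next to a rung that is not all plus. The latter contains no plus: if it did, it would not touch the complement of $R^x$, and (M3) would apply at its other site. So the all-plus rung is the required pair.

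Changing one of the pair to $0$ costs $h$. Hence the greedy moves are those of cost $h$. Since $R^x$ is a band or $\Lambda$, no zero has two minus neighbours. So these moves are all of type $+\to0$, and they preserve (∗). Changing both sites of the pair to $0$ is a greedy path of total cost $h+(h-2)<0$.

Thus, until the chain stops, one or two greedy moves can always lower the energy. The state space is finite, so the chain stops almost surely. The spins on $R$ never change, so $\mathcal M$ is not visited earlier. ∎

For $a=-1$ and $R^x=\Lambda$, **define $p_L$** as the probability of stopping at $D^+$, given that the first move does not return to $R$. All these buds are equivalent under symmetries of the torus, and the rules above do not involve $h$. So $p_L$ depends only on $L$.

**Lemma 5.** *If $L$ is even, then $p_L=0$. If $L$ is odd, then $0<p_L\le2^{-(L+1)/2}$.*

*Proof.* Here $D=\{1,2\}\times\mathbb Z/L\mathbb Z$ is a 3-regular graph with $2L$ vertices and $3L$ edges. Consider a greedy path ending at $D^+$. Each site of $D\setminus\{x\}$ ceases to be a minus exactly once. Let $I$ be the set of sites that do so by (M2).

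- *No two sites of $I$ are adjacent.* A site of $I$ ceases to be a minus after all its neighbours.
- *$D\setminus I$ is connected.* Each of its sites other than $x$ ceases to be a minus after some neighbour in $D$. By the previous observation, that neighbour is not in $I$.
- *$D\setminus I$ has no cycle.* The first site of such a cycle to become a plus would do so by (M3). But it has two neighbours on the cycle and one in $R$, hence at most one plus neighbour.

So $D\setminus I$ is a tree. Counting its edges gives
$$3L-3|I|=2L-|I|-1,\qquad\text{that is,}\qquad |I|=(L+1)/2.$$
This is impossible for even $L$.

Let $L$ be odd. A hole that turned into $0$ would close a cycle in $D\setminus I$. So, to reach $D^+$, the first $(L+1)/2$ updates of holes must all produce a plus. Each does so with conditional probability $1/2$. This gives the upper bound.

For positivity, take
$$I=\{(1,1)\}\cup\{(2,3),(2,5),\dots,(2,L)\},$$
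and assume by symmetry that $x=(1,2)$. The set $D\setminus I$ is connected, so it can be filled with zeros by (M1). The sites of $I$ are then holes; turn them into pluses by (M2). Finally apply (M3) in the order
$$(2,4),(2,6),\dots,(2,L-1),\quad(2,1),\ (2,2),\quad(1,2),(1,3),\dots,(1,L).$$
This is a downhill path to $D^+$. ∎

## 5. Proof of the Theorem

Put $K_b=K(\mathbf b,\Gamma)$ for $b\in\{-1,0,1\}$. The reference path gives $\Phi(\mathbf{-1},\mathbf 0)\le H(\mathbf{-1})+\Gamma$, so $\mathcal V_b\subset K_b$.

The three cores are disjoint. Indeed, if $K_a$ met $K_b$ with $a<b$, then $H(\mathbf b)<H(\mathbf a)$ would give $\mathbf b\in K_a\subset C_a$, which is false. Lemma 1(a) applies to each core, by Lemma 2 and because $\mathbf{+1}$ minimizes $H$.

**Step 1: from a critical droplet.** Fix $a\in\{-1,0\}$. Define a finite Markov chain on boxes and buds, the *skeleton*, by these rules:

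- from a bud $R\cup\{x\}$, go to $R$ with probability $1/(1+d)$, and otherwise to $R^x$;
- from a large box, go to the endpoint of a uniformly chosen gate of its well;
- stop at a critical box or at $\Lambda$.

Start it at a critical droplet or a large box. The skeleton does not depend on $a$. It can reach $\Lambda$ from every non-stopping state that it visits, so it stops almost surely. Let $q>0$ be the probability that it stops at $\Lambda$ when started at a uniform critical droplet.

By Lemmas 1(b), 3 and 4 and the strong Markov property, the corresponding sequence of boxes and buds of the true chain converges in law to the skeleton, provided we record $D^+$ as $\Lambda$. The number of steps is tight and each takes time $O_P(e^{\beta(2-h)})$. So the total time is $o_P(e^{\beta\Gamma})$, and whp $\mathcal M$ is not visited on the way. There are three outcomes.

- The chain reaches a critical box. This lies in $K_a$, so by Lemma 1(a) whp its next visit to $\mathcal M$ is at $\mathbf a$, after time $o_P(e^{\beta\Gamma})$.
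- It reaches the constant configuration $a+1$.
- It reaches $D^+$. This occurs only for $a=-1$, with limiting probability $qp_L$ from a uniform critical droplet. Now $D^+$ is a band for the background $a=0$, and bands never shrink in the skeleton. So whp the next visit to $\mathcal M$ is at $\mathbf{+1}$, after time $o_P(e^{\beta\Gamma})$.

**Step 2: one transition.** Start at $\mathbf a$, with $a\in\{-1,0\}$. Let $T$ be the hitting time of $\mathcal M\setminus\{\mathbf a\}$, and let $Z$ be the time spent at $\mathbf a$ before $T$. Excursions from $\mathbf a$ are i.i.d. and independent of the holding times at $\mathbf a$. Hence $Z$ is exactly exponential and independent of $\sigma_T$. For $a=-1$ its mean is $\theta_\beta$, by the definition of $\theta_\beta$.

Split $[0,T]$ into independent *attempts*. Each starts at $\mathbf a$ and ends at the first visit to $\mathcal M$ after leaving $C_a$. By Lemmas 1(b) and 2, the exit from $C_a$ is asymptotically at a uniform critical droplet. By Step 1, an attempt ends away from $\mathbf a$ with probability tending to $q$. It spends expected time $(1+o(1))e^{\beta\Gamma}/(4\ell L^2)$ at $\mathbf a$, and time $o_P(e^{\beta\Gamma})$ elsewhere.

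The number of attempts is geometric and tight. Using Wald's identity, we get for both values of $a$
$$\mathbb E Z\sim\frac{e^{\beta\Gamma}}{4\ell L^2q},\qquad T=Z+o_P(e^{\beta\Gamma}).$$
In particular $\mathbb EZ\sim\theta_\beta$ in both cases. Therefore:

> (†) The pair $(T/\theta_\beta,\sigma_T)$ converges in law to a mean-one exponential time and an independent state with law $r(a,\cdot)$. The time spent away from $\mathbf a$ before $T$ is $o_P(\theta_\beta)$.

This proves part 2, and part 3 with $\kappa=4\ell L^2q$. If $2/h$ is not an integer, large boxes never shrink in the skeleton, so its first step decides the outcome. On a side of length $\ell$ we have $d=1$ at the two ends and $d=2$ elsewhere. Hence
$$q=\frac1\ell\Big(2\cdot\frac12+(\ell-2)\cdot\frac23\Big)=\frac{2\ell-1}{3\ell},$$
which gives the stated value of $\kappa$.

**Step 3: absorption.** By stationarity,
$$\mathbb P_{\mathbf{+1}}(\sigma_s=\xi)\le w(\xi)/w(\mathbf{+1})\quad\text{for all }s.$$
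So, from $\mathbf{+1}$, the expected time spent elsewhere during $[0,t\theta_\beta]$ is $o(\theta_\beta)$. By the same bound, a given move $e$ is performed in this period at most $t\theta_\beta e^{-\beta(H(e)-H(\mathbf{+1}))}$ times in expectation. A move entering $K_{-1}\cup K_0$ has height at least $H(\mathbf 0)+\Gamma>H(\mathbf{+1})+\Gamma$. Hence whp neither $\mathcal V_{-1}$ nor $\mathcal V_0$ is visited in this period.

**Step 4: convergence of paths.** By Lemma 1(a), from any point of $\mathcal V_b$ the chain whp reaches $\mathbf b$ in time $o_P(\theta_\beta)$ without entering another core. Apply this at time $0$. Apply it also, for the chain started at $\mathbf a$, at the first entrance time $T'\le T$ into some $\mathcal V_b$ with $b\ne a$. It shows that $T-T'=o_P(\theta_\beta)$, that whp $\sigma_T=\mathbf b$, and that whp the most recently visited set $\mathcal V_\cdot$ changes exactly once during $[0,T]$.

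Now combine (†), the strong Markov property and Step 3. On a bounded interval, the last-visit process $Y_\beta=\mathfrak R_3X_\beta$ whp makes at most two jumps, and its jump times and values converge jointly to those of $X$. The limiting jump times are almost surely distinct and avoid the endpoints of the interval. Hence $\mathfrak R_mY_\beta\to\mathfrak R_mX$ in law in the Skorokhod topology, for every $m$.

For fixed $m$ and large $\beta$ we have $\mathfrak R_mX_\beta=\mathfrak R_mY_\beta$. This proves soft convergence. The same steps show that the time spent outside $\mathcal M$ is $o_P(\theta_\beta)$, completing part 1.

If direct flips are forbidden, the only change is that (M2) disappears. No plus is then created in the case $a=-1$ of Lemma 4, so $D^+$ is never reached. ∎

## 6. Complement: mean transition times

This section is not needed for the Theorem. It recovers [LL, Proposition 2.4] for even $L$ and corrects it for odd $L$.

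**Corollary.** *$\mathbb E_{\mathbf{-1}}\tau_{\mathbf{+1}}\sim(2-p_L)\theta_\beta$ and $\mathbb E_{\mathbf 0}\tau_{\mathbf{+1}}\sim\theta_\beta$.*

*Proof.* By (†), it suffices to show that $\tau_{\mathbf{+1}}/\theta_\beta$ is uniformly integrable. We use the standard device of superimposing the reference path on an arbitrary configuration [BH].

Let all spins of $\sigma$ be at least $a$. Run through the reference path line by line, raising each spin equal to $a$ to $a+1$. If a line already contains a spin above $a$, work outward from that spin; by (1), every move is then downhill. Otherwise each move costs at most what it costs on the reference path.

The positive net costs of the initial site and the lines add up to at most $F(\ell-1,\ell)$. So the energy never exceeds $H(\sigma)+\Gamma$. The path ends at $\max(\sigma,a+1)$, whose energy is at most $H(\sigma)$. Using $a=-1$ and then $a=0$ gives
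$$\Phi(\sigma,\mathbf{+1})\le H(\sigma)+\Gamma\quad\text{for every }\sigma.$$

From any starting point, the expected time spent at $\sigma$ before $\tau_{\mathbf{+1}}$ is at most $w(\sigma)$ times the effective resistance between $\sigma$ and $\mathbf{+1}$, for the conductances $e^{-\beta H(e)}$. Bounding this resistance by that of the path above gives $O(e^{\beta\Gamma})$. Summing over $\sigma$, we get $\max_\xi\mathbb E_\xi\tau_{\mathbf{+1}}=O(\theta_\beta)$. Markov's inequality and the Markov property now give exponential tails for $\tau_{\mathbf{+1}}/\theta_\beta$, uniformly in large $\beta$. ∎

## References

- **[BL]** J. Beltrán, C. Landim, Tunneling and metastability of continuous time Markov chains, *J. Stat. Phys.* 140 (2010).
- **[BH]** A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
- **[BM]** A. Bovier, F. Manzo, Metastability in Glauber dynamics in the low-temperature limit: beyond exponential asymptotics, *J. Stat. Phys.* 107 (2002).
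- **[CN]** E. N. M. Cirillo, F. R. Nardi, Relaxation height in energy landscapes: an application to multiple metastable states, arXiv:1205.5647.
- **[CNS]** E. N. M. Cirillo, F. R. Nardi, C. Spitoni, Sum of exit times in a series of two metastable states, arXiv:1603.03483.
- **[CO]** E. N. M. Cirillo, E. Olivieri, Metastability and nucleation for the Blume–Capel model. Different mechanisms of transition, *J. Stat. Phys.* 83 (1996).
- **[DNR]** P. J. Dukes, J. A. Noel, A. E. Romer, Extremal bounds for three-neighbour bootstrap percolation in dimensions two and three, arXiv:2209.07594.
- **[La]** C. Landim, A topology for limits of Markov chains, *Stochastic Process. Appl.* 125 (2015); arXiv:1310.3646.
- **[LL]** C. Landim, P. Lemire, Metastability of the two-dimensional Blume–Capel model with zero chemical potential and small magnetic field, arXiv:1512.09286. Statements and numbering refer to the arXiv version.
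- **[LLM]** C. Landim, P. Lemire, M. Mourragui, Metastability of the two-dimensional Blume–Capel model with zero chemical potential and small magnetic field on a large torus, arXiv:1806.07631.
- **[NS]** E. J. Neves, R. H. Schonmann, Critical droplets and metastability for a Glauber dynamics at very low temperatures, *Comm. Math. Phys.* 137 (1991).
- **[OV]** E. Olivieri, M. E. Vares, *Large Deviations and Metastability*, Cambridge University Press, 2005.

**Correction to the proof of Lemma 2.** Its first two sentences should be deleted: positivity of $F(r,c)$ on the whole range $r,c\le\ell+2$ fails when $h\ge4/5$. That claim is used nowhere. The proof begins with statement (3), which is proved directly there for all $0<h<1$.
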